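\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[paper=a4paper, margin=3cm]{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremM}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\Cc}{\mathbf C}
\newcommand{\Lc}{\mathcal L}
\newcommand{\sset}{\mathbf{sSet}}
\newcommand{\Hopf}{\mathrm{CDGHopf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\hSym}{\widehat{\mathrm{Sym}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hoc}{hocolim}

\begin{document}

\title[Formality of diagrams of Eilenberg-MacLane spaces]{Formality of diagrams of Eilenberg-MacLane spaces via the exponential map}
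\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Solomadin and Touz\'e that diagrams of Eilenberg-MacLane spaces of a fixed height $n\ge 1$ are formal over any $\Q$-algebra. The proof handles all heights at once, and it respects the Hopf algebra structure even for $n=1$. We also deduce their non-formality theorem over all other commutative rings from a single Steenrod operation.
\end{abstract}

\maketitle

\section{Introduction}

A chain complex is \emph{formal} when a zig-zag of quasi-isomorphisms joins it to its homology. For the singular chains of a diagram of spaces, one wants each arrow of the zig-zag to commute strictly with the maps of the diagram, and to respect the products and coproducts that the chains carry. Formality of the individual spaces does not guarantee this.

Solomadin and Touz\'e~\cite{ST} studied the question for diagrams of Eilenberg-MacLane spaces (EML spaces) $K(G,n)$, with $G$ abelian and with a fixed height $n$. Such a diagram is weakly equivalent to a diagram of simplicial abelian groups (lemma~\ref{lm:rigid}), whose chains are commutative differential graded Hopf algebras. As in~\cite{ST}, products on chains refer to such a replacement. This note gives a short proof of their main theorem, in a slightly stronger form (see theorem~\ref{thm:form}).

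\begin{theoremM}\label{thmm:form}
Let $\kk$ be a $\Q$-algebra and let $n\ge 1$. The chains $c\mapsto C_*(D(c);\kk)$ of any diagram $D\colon \Cc\to\sset_*$ of EML spaces of height $n$ are formal as a diagram of commutative differential graded Hopf $\kk$-algebras.
\end{theoremM}

For $n\ge 2$ this is~\cite[Theorem~1]{ST}. For $n=1$ that theorem asserts formality as augmented algebras, which follows by forgetting the coproduct.

The proof in~\cite{ST} is an induction on the height. It first compares chains with iterated bar constructions, using a theorem of Gugenheim and May~\cite{GM} whose naturality has to be checked. It then treats $n=1$ by an explicit formula and the known homology of abelian groups, and finally computes the bar constructions of exterior and symmetric algebras in turn. We need none of these steps. We observe instead that the Hopf algebra of chains on one model of $K(G,n)$ is the value at $\Q[G]$ of a functor $L$ defined on \emph{all augmented commutative algebras}. So we may apply $L$ to the algebra maps
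\[
\Q[G]\xrightarrow{\ \exp\ }\hSym(V)\longleftarrow \Sym(V),\qquad V=G\otimes\Q,
\]
where the middle term is an algebra of power series. Both maps become quasi-isomorphisms because completion is flat, and $L(\Sym(V))$ is formal by the Eilenberg-Zilber theorem.

In section~\ref{sec:app} we recall how formality gives the following consequence~\cite[Theorem~2]{ST}.

\begin{theoremM}\label{thmm:collapse}
Let $n\ge1$, and let $D$ be a diagram of pointed nilpotent spaces with abelian fundamental groups, whose rational homotopy groups vanish outside degree $n$. Then the spectral sequences
\[
H_s(\Cc;H_t(D;\Q))\Rightarrow H_{s+t}(\hoc D;\Q),\qquad H^s(\Cc;H^t(D;\Q))\Rightarrow H^{s+t}(\hoc D;\Q)
\]
have no nonzero differential from the second page on.
\end{theoremM}

The hypothesis on $\kk$ in theorem~\ref{thmm:form} cannot be dropped. For a cyclic group $C$, write $\langle C\rangle$ for the category of the groups $C^{\oplus r}$, $r\ge0$, and all homomorphisms between them. In section~\ref{sec:nonform} we give a short proof of~\cite[Theorem~3]{ST} as well.

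\begin{theoremM}\label{thmm:nonform}
Let $\kk$ be a commutative ring which is not a $\Q$-algebra, and let $C$ be a cyclic group with $C\otimes\kk\ne0$. No diagram $D\colon\langle C\rangle\to\sset_*$ of EML spaces of height $n\ge1$ with a natural isomorphism $\pi_nD(G)\cong G$ is formal at the level of chain complexes of $\kk$-modules.
\end{theoremM}

The original proof computes $\Ext$ groups in functor categories. It uses Pirashvili's vanishing lemma and Cartan's description of the homology of EML spaces, and it splits into three cases according to $C$ and $n$. Our proof evaluates the diagram on a simplicial model of $K(C,2)$ and applies the operation $\mathcal P^1$, with no case distinction. We do not treat the variant of theorem~\ref{thmm:form} for $n\le2$ and groups of small rank~\cite[Theorem~3.2]{ST}.

Let us finally say where the ingredients come from. The complex $L(A)$ is the Loday construction, or higher Hochschild complex, studied by Pirashvili~\cite{Pir}, and lemma~\ref{lm:sym} is essentially the simplest case of his computation for smooth algebras. Our coproduct on $L(A)$ is a dual form of Ginot's strictly associative cup product on higher Hochschild cochains~\cite{Gin}, \cite[Example~4.7]{GTZ}. Zakharov~\cite{Zak} used Moore spaces to show that derived exponential functors depend only on an augmented algebra. His isomorphisms live in the derived category of modules, and proposition~\ref{pr:hopf} is a strict version of this principle for spheres. Comparing a group algebra with an enveloping algebra through their completions goes back to Quillen~\cite{Qui} and, for cohomology, to Pickel~\cite{Pic}. In section~\ref{sec:nonform}, evaluation on simplicial objects is the method of Dold and Puppe~\cite{DP}. The class we detect there is a suspended $p$-th divided power; such classes, which are due to Cartan, also appear in~\cite[\S4.5]{ST}.

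\section{Definitions and standard facts}

\subsection{Eilenberg-MacLane spaces}
Fix $n\ge1$. An \emph{EML space of height $n$} is a connected pointed simplicial set whose homotopy groups vanish outside degree $n$. For $n=1$ we require the fundamental group to be abelian, as is implicit in~\cite{ST}. A \emph{diagram of abelian EML spaces} is a functor to simplicial abelian groups whose values are EML spaces.

For a commutative monoid $M$ and a finite pointed set $T$, put $M\otimes T=\bigoplus_{t\ne *}M$. We write $m\otimes t$ for the element $m$ of the summand indexed by $t$, and we set $m\otimes *=0$. This construction is functorial in $M$ and $T$. Our spheres are the simplicial sets
\[
S^0=\partial\Delta^1,\qquad S^1=\Delta^1/\partial\Delta^1,\qquad S^n=S^1\wedge S^{n-1}.
\]
For an abelian group $G$, the simplicial abelian group $G\otimes S^n$ has homotopy groups $\widetilde H_*(S^n;G)$, so it is a $K(G,n)$. We write $N$ for the normalized chain complex, that is, the quotient by degenerate elements, and $C_*(X;\kk)=N\kk[X]$.

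The following reduction is standard; we argue as in~\cite[\S2.1]{ST}.

\begin{lemma}\label{lm:rigid}
A zig-zag of natural weak equivalences joins any diagram $D$ of EML spaces of height $n$ to the diagram $c\mapsto\pi_nD(c)\otimes S^n$. If $D$ is a diagram of abelian EML spaces, the zig-zag can be taken in simplicial abelian groups.
\end{lemma}
\begin{proof}
Let $K$ be the Dold-Kan inverse of $N$, and let $\tau$ denote the canonical truncations. If $E$ is an abelian EML space, the natural quasi-isomorphisms $NE\leftarrow\tau_{\ge n}NE\to(\pi_nE)[n]$ join $E$ to $K((\pi_nE)[n])$. They also join $\pi_nE\otimes S^n$ to the same object, which proves the abelian case. For any EML space $E$, the natural map $E\to\Z[E]/\Z[*]\to K(\tau_{\le n}\widetilde C_*(E;\Z))$ is a weak equivalence by the Hurewicz theorem, and its target is an abelian EML space.
\end{proof}

\subsection{Formality}
We use the Eilenberg-Zilber theorem in the following classical forms; see~\cite[\S8.5]{Wei} and~\cite[\S17]{EM}.
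\begin{enumerate}
\item[(EZ1)] For simplicial modules $U$ and $U'$, the shuffle map $NU\otimes NU'\to N(U\otimes U')$ is a natural quasi-isomorphism, which is unital, associative and symmetric. So $N$ turns simplicial commutative algebras into commutative dg algebras.
\item[(EZ2)] For a bisimplicial module, the shuffle map is a natural quasi-isomorphism from the total complex to the complex of the diagonal. So a map which is a weak equivalence on each row is a weak equivalence on the diagonal.
\item[(EZ3)] For simplicial sets, the shuffle map respects the Alexander-Whitney coproducts. So the chains of a simplicial commutative monoid form a commutative dg bialgebra.
\end{enumerate}
A nonnegatively graded dg bialgebra whose degree zero part is a group algebra, for instance the ground ring, has a unique antipode. Morphisms of bialgebras preserve antipodes, so these need no further attention. We write $\Hopf_\kk$ for the category of commutative dg Hopf $\kk$-algebras.

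\begin{definition}
A diagram of chain complexes, or of objects of $\Hopf_\kk$, is \emph{formal} if a zig-zag of natural quasi-isomorphisms in the same category joins it to its homology, taken with zero differential.
\end{definition}

\subsection{Models of Eilenberg-MacLane spaces via the Loday construction}
Let $A$ be a commutative $\Q$-algebra with an augmentation $\epsilon\colon A\to\Q$. For a finite pointed set $T$, put
\[
\Lc(A,T)=\bigotimes_{t\ne*}A .
\]
A pointed map $f\colon T\to T'$ induces an algebra map $\Lc(A,T)\to\Lc(A,T')$. It sends the factor indexed by $t$ identically to the factor indexed by $f(t)$ if $f(t)\ne*$, and to the scalars by $\epsilon$ otherwise. For a commutative monoid $M$ and a vector space $V$, we have natural identifications
\begin{gather*}
\Lc(\Q[M],T)=\Q[M\otimes T],\qquad \Lc(\Sym(V),T)=\Sym(V\otimes T),\\
\Lc(A,T\vee T')=\Lc(A,T)\otimes\Lc(A,T').
\end{gather*}
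Our functor is
\[
L(A)=N\Lc(A,S^n).
\]
It is a commutative dg algebra by (EZ1), and $L(A)_0=\Q$.

We now define a coproduct on $L(A)$. For a simplex $x$ of dimension $i+j$, let $x'$ be its front face, on the vertices $0,\dots,i$, and let $x''$ be its back face, on the vertices $i,\dots,i+j$. The key fact is that \emph{in $S^n$, at least one of $x'$ and $x''$ is the base point}. Indeed, a simplex of $S^1$ is given by a monotone map $x\colon[i+j]\to[1]$, and the constant maps give the base point. If $x(i)=0$ then $x'$ is constant, and if $x(i)=1$ then $x''$ is constant. For $S^n=S^1\wedge S^{n-1}$, look at the first coordinate.

Thus $x\mapsto(x',x'')$ is a pointed map $S^n_{i+j}\to S^n_i\vee S^n_j$. It induces an algebra map, natural in $A$,
\[
\Delta_{i,j}\colon\Lc(A,S^n_{i+j})\to\Lc(A,S^n_i)\otimes\Lc(A,S^n_j).
\]

\begin{proposition}\label{pr:hopf}
With the coproduct $\Delta=\sum\Delta_{i,j}$, the construction $L$ is a functor from augmented commutative $\Q$-algebras to $\Hopf_\Q$. For every commutative monoid $M$, the Hopf algebras $L(\Q[M])$ and $C_*(M\otimes S^n;\Q)$ coincide.
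\end{proposition}
\begin{proof}
For $A=\Q[M]$, the map $\Delta_{i,j}$ is the linearization of
\[
M\otimes S^n_{i+j}\to M\otimes(S^n_i\vee S^n_j)=(M\otimes S^n_i)\times(M\otimes S^n_j).
\]
Its two components are the front and back face operators of $M\otimes S^n$. So $\Delta$ is the Alexander-Whitney coproduct, and (EZ3) applies.

For a general $A$, let $M$ be the multiplicative monoid $\epsilon^{-1}(1)$. Since $M$ spans $A$, the map of augmented algebras $\Q[M]\to A$ is onto. It induces a surjection of simplicial algebras $\Lc(\Q[M],S^n)\to\Lc(A,S^n)$ which commutes with the $\Delta_{i,j}$. Degenerate elements lift to degenerate elements, so $\Delta$ is well defined on $L(A)$. The surjection $L(\Q[M])\to L(A)$ now respects all the structure maps, so the axioms of a dg bialgebra pass to $L(A)$.
\end{proof}

\section{Formality over \texorpdfstring{$\Q$}{Q}-algebras}

This section proves theorem~\ref{thmm:form}, in the following precise form.

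\begin{theorem}\label{thm:form}
Let $\kk$ be a $\Q$-algebra and let $D$ be a diagram of abelian EML spaces of height $n\ge1$. Then $c\mapsto C_*(D(c);\kk)$ is formal in $\Hopf_\kk$.
\end{theorem}

\subsection{From group algebras to symmetric algebras}
Let $G$ be an abelian group and let $V=G\otimes\Q$. Let $\hSym(V)$ be the algebra of power series involving finitely many variables, that is, the union of the algebras $\prod_m\Sym^m(W)$ over the finite dimensional subspaces $W\subset V$. We have maps of augmented algebras, natural in $G$,
\begin{equation}\label{eq:exp}
\Q[G]\xrightarrow{\ \exp\ }\hSym(V)\hookleftarrow\Sym(V),\qquad \exp[g]=\sum_{m\ge0}\frac{(g\otimes1)^m}{m!}.
\end{equation}

\begin{lemma}\label{lm:exp}
The functor $L$ sends both maps in~\eqref{eq:exp} to quasi-isomorphisms.
\end{lemma}
\begin{proof}
The three algebras are the filtered colimits of their values on the finitely generated subgroups of $G$, and $L$ commutes with filtered colimits. So we may assume that $G$ is finitely generated.

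Then each map in~\eqref{eq:exp} is the completion $A\to\widehat A$ of a Noetherian algebra at its augmentation ideal $I$. This is clear for $A=\Sym(V)$. For $A=\Q[G]$, the map $\Q[G]/I^m\to\Sym(V)/\Sym^{\ge m}(V)$ induced by $\exp$ has an inverse, given by $g\otimes1\mapsto\log[g]=-\sum_{0<j<m}(1-[g])^j/j$. This formula is additive in $g$ modulo $I^m$, so it does define an algebra map.

The completion $\widehat A$ is flat over $A$, and $\widehat A\otimes_A\Q=\Q$~\cite[10.14, 10.15]{AM}. So $\widehat A\otimes_A-$ takes a free resolution of $\Q$ over $A$ to a free resolution of $\Q$ over $\widehat A$, and $\Tor^A_*(\Q,\Q)\to\Tor^{\widehat A}_*(\Q,\Q)$ is an isomorphism. Now $\Lc(A,S^1)$ is the simplicial bar construction $s\mapsto A^{\otimes s}$, which computes $\Tor^A_*(\Q,\Q)$. Hence $\Lc(A,S^1)\to\Lc(\widehat A,S^1)$ is a weak equivalence.

Finally, $\Lc(A,S^n)$ is the diagonal of the bisimplicial vector space $(s,t)\mapsto\Lc(A,S^1_s\wedge S^{n-1}_t)$. For fixed $t$, the simplicial set $S^1\wedge S^{n-1}_t$ is a finite wedge of circles, so the corresponding row is a tensor power of $\Lc(A,S^1)$. By (EZ1) and the K\"unneth formula, $A\to\widehat A$ induces a weak equivalence on each row. We conclude by (EZ2).
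\end{proof}

\subsection{The case of symmetric algebras}
Let $\Sym(V[n])$ be the free graded commutative algebra on $V$ placed in degree $n$. We give it the zero differential, and the coproduct for which $V$ is primitive.

\begin{lemma}\label{lm:sym}
There is a quasi-isomorphism $\phi\colon\Sym(V[n])\to L(\Sym(V))$ in $\Hopf_\Q$, natural in $V$.
\end{lemma}
\begin{proof}
Put $U=V\otimes S^n$, so that $L(\Sym(V))=N\Sym(U)$. Fix a fundamental cycle $z$ of $S^n$. Then $v\mapsto v\otimes z$ is a natural quasi-isomorphism $V[n]\to NU$. Since $NU\subset N\Sym(U)$, it extends to a map $\phi$ of commutative dg algebras. On $m$-th symmetric powers, $\phi$ is obtained by taking coinvariants of the symmetric group $\Sigma_m$ in
\[
V[n]^{\otimes m}\to(NU)^{\otimes m}\to N(U^{\otimes m}).
\]
These are equivariant quasi-isomorphisms by the K\"unneth formula and (EZ1). Taking coinvariants is exact over $\Q$, so $\phi$ is a quasi-isomorphism.

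For $u\in U_{i+j}$ we have $\Delta_{i,j}(u)=u'\otimes1+1\otimes u''$, and the element $1$ is degenerate in every positive degree. So the elements of $NU$ are primitive. Therefore $\phi$ respects the coproduct on generators, and hence everywhere.
\end{proof}

\subsection{Proof of theorem~\ref{thm:form}}
By lemma~\ref{lm:rigid} it suffices to treat the diagram $G\mapsto G\otimes S^n$ on the category of abelian groups. Proposition~\ref{pr:hopf} and lemmas~\ref{lm:exp} and~\ref{lm:sym} give quasi-isomorphisms in $\Hopf_\Q$, natural in $G$:
\[
C_*(G\otimes S^n;\Q)=L(\Q[G])\longrightarrow L(\hSym(V))\longleftarrow L(\Sym(V))\xleftarrow{\ \phi\ }\Sym(V[n]).
\]
Apply the exact functor $\kk\otimes_\Q-$. The last term has zero differential, so the zig-zag itself identifies it with $H_*(G\otimes S^n;\kk)$, naturally and as a Hopf algebra. \qed

\section{Non-formality over other rings}\label{sec:nonform}

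We now prove theorem~\ref{thmm:nonform}. Choose a prime $p$ with $p\kk\ne\kk$ and $pC\ne C$. If $C=\Z$, any prime not invertible in $\kk$ will do. If $C=\Z/q$, then $q$ is not invertible in $\kk$, and we take a non-invertible prime factor of $q$. Fix a generator $1$ of $C$ and put $X=C\otimes S^2$. This is a $K(C,2)$, and it is a simplicial object of $\langle C\rangle$.

\subsection{An obstruction to formality}
Let $F$ be a functor from $\langle C\rangle$ to chain complexes of $\kk$-modules. Write $F(X)$ for the total complex of the simplicial chain complex $s\mapsto F(X_s)$, normalized in the simplicial direction. Each $x\in X_s$ determines a homomorphism $\bar x\colon C\to X_s$ with $\bar x(1)=x$. The formula $[x]\otimes y\mapsto F(\bar x)(y)$ defines a chain map $C_*(X;\kk)\otimes_\kk F(C)\to F(X)$, and hence a map
\[
\mu_F\colon H_{2p}(X;\kk)\otimes_\kk H_n(F(C))\to H_{2p+n}(F(X)),
\]
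natural in $F$.

\begin{lemma}\label{lm:obstruction}
If $F$ is formal and $H_n(F(G))\cong G\otimes\kk$ naturally in $G$, then $\mu_F=0$.
\end{lemma}
\begin{proof}
A natural quasi-isomorphism $F\to F'$ induces isomorphisms on the source and on the target of $\mu$; for the target, filter by the simplicial degree. So we may assume that $F$ has zero differential. Then $F(X)$ is the direct sum of the shifted complexes $F_t(X)$, and $\mu_F$ takes values in the summand $\pi_{2p}(F_n(X))$. But $F_n(X)\cong(C\otimes\kk)\otimes S^2$ has homotopy in degree $2$ only.
\end{proof}

\subsection{Proof of theorem~\ref{thmm:nonform}}
By lemma~\ref{lm:rigid} it suffices to show that $F(G)=C_*(G\otimes S^n;\kk)$ is not formal. The Hurewicz theorem gives $H_n(F(G))\cong G\otimes\kk$. So by lemma~\ref{lm:obstruction} it suffices to show that $\mu_F\ne0$.

The diagonal of $(s,t)\mapsto X_s\otimes S^n_t$ is $Y=C\otimes S^{n+2}$, and (EZ2) identifies $H_*(F(X))$ with $H_*(Y;\kk)$. Let $\iota\in H_n(F(C))$ be the image of $[S^n]$ under the map $t\mapsto1\otimes t$. By naturality of the shuffle map,
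\[
\mu_F(a\otimes\iota)=f_*(a\times[S^n]),\qquad\text{where } f\colon X\times S^n\to Y,\quad f(x,t)=x\otimes t.
\]

Let $u\in H^2(X;\F_p)$ and $w\in H^{n+2}(Y;\F_p)$ be the classes corresponding to the projection $C\to C/pC=\F_p$, and let $e$ be the generator of $H^n(S^n;\F_p)$ dual to $[S^n]$. The map $f$ factors through $X\wedge S^n$, whose cohomology in degree $n+2$ is spanned by $u\times e$. Its restriction to $S^2\wedge S^n$ represents the generator of $\pi_{n+2}Y$. Hence $f^*w=\pm u\times e$.

The Steenrod operation $\mathcal P^1$ (read $\mathrm{Sq}^2$ if $p=2$) is natural, commutes with suspension, and raises classes of degree $2$ to the $p$-th power~\cite[\S4.L]{Hat}. Therefore
\[
f^*(\mathcal P^1w)=\pm u^p\times e.
\]
Let $a\in H_{2p}(X;\Z)$ be the image of the fundamental class under $\mathbb{CP}^p\subset K(\Z,2)\to K(C,2)$, where the second map is induced by $1\mapsto1$. Then $\langle u^p,a\rangle=\pm1$, so $\mathcal P^1w$ takes the value $\pm1$ on the integral class $f_*(a\times[S^n])$. This class is thus nonzero with coefficients in $\F_p$. It remains nonzero with coefficients in the nonzero $\F_p$-vector space $\kk/p\kk$, so it is nonzero with coefficients in $\kk$. Hence $\mu_F\ne0$. \qed

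\section{Application to homotopy colimits}\label{sec:app}

For completeness we deduce theorem~\ref{thmm:collapse}, following~\cite[\S5]{ST}. Its two spectral sequences are those of the bicomplex
\[
\bigoplus_{c_0\leftarrow\dots\leftarrow c_s}C_t(D(c_s);\Q)
\]
and of its dual, filtered by $s$.

\begin{proof}[Proof of theorem~\ref{thmm:collapse}]
After taking singular sets if necessary, $D$ is a diagram of pointed simplicial sets. For a nilpotent space $E$, the natural map $E\to\Q_\infty E$ of Bousfield and Kan induces an isomorphism on rational homology and rationalizes the homotopy groups~\cite[Chapter~V, \S\S3--4]{BK}. So $\Q_\infty D$ is a diagram of EML spaces of height $n$. By lemma~\ref{lm:rigid} and theorem~\ref{thm:form}, $C_*(D;\Q)$ is formal as a diagram of chain complexes. Columnwise quasi-isomorphisms therefore join the bicomplex above to one with zero vertical differential, and the same holds for the duals. They induce isomorphisms of spectral sequences from the first page on. The spectral sequence of a bicomplex with zero vertical differential degenerates at the second page.
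\end{proof}

\end{document}
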